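# Faithful Zariski-dense representations of knot groups in every large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a non-trivial knot. For every sufficiently large $n$, the $\mathrm{SL}_n(\mathbb C)$-character variety of its group contains an irreducible subvariety of dimension at least $\kappa_K n^2$ in which the characters of Zariski-dense representations into $\mathrm{SL}_n(\mathbb Z)$ are dense. Unless $K$ is a torus knot, these representations can be taken faithful. The faithful version also holds for all orientable finite-volume hyperbolic 3-manifold groups, and for all non-elementary cubulated hyperbolic groups without non-trivial finite normal subgroups.

## 1. Introduction

Write $X_n(G)$ for the $\mathrm{SL}_n(\mathbb C)$-character variety of a finitely generated group $G$, and $\pi_K$ for the group of a knot $K\subset S^3$. A component of $X_n(\pi_K)$ is *high-dimensional* if its dimension exceeds $n-1$. A representation is *Zariski dense* if its image is Zariski dense in $\mathrm{SL}_n(\mathbb C)$.

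### Previous results

Friedl and Heusener [FH] proved that, for every non-trivial knot and infinitely many $n$, the variety $X_n(\pi_K)$ has a high-dimensional component containing irreducible characters. More precisely, there is a $k$ such that for each even $m$ some $n\in[m,km]$ gives dimension at least $(m^2-k)/k$. Their argument does not prescribe $n$. Adding trivial summands reaches all large $n$, but gives reducible representations. To my knowledge this is the best result for arbitrary knots.

More is known for particular knots. For the figure-eight knot and large $n$, Porti [Po] found components containing irreducible characters with dimensions growing like $n^2/12$, $n^2/20$ and $n^2/42$. They come from Dehn fillings. See [MP] for torus knots, and [CL, CPY] for $n=2$.

On the side of faithful representations:

- Audibert, Douba, Lee and Marquis [ADLM] showed that an irreducible right-angled Coxeter group of rank at least 3 *virtually* embeds Zariski-densely in $\mathrm{SL}_n(\mathbb Z)$ for all large $n$. The finite-index subgroup depends on $n$.
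- Lee [Le] found a closed hyperbolic 3-manifold group with infinitely many such embeddings in $\mathrm{SL}_4(\mathbb Z)$.
- Douba, Fléchelles, Weisman and Zhu [DFWZ] constructed Anosov representations of cubulated hyperbolic groups. They asked about the dimension of their families, and whether these contain Zariski-dense representations.

### New results

**Theorem A.** *For every non-trivial knot $K$ there are $\kappa>0$ and $n_0$ with the following property. For every $n\ge n_0$, the variety $X_n(\pi_K)$ contains an irreducible closed subvariety of dimension at least $\kappa n^2$ in which the characters of Zariski-dense representations $\pi_K\to\mathrm{SL}_n(\mathbb Z)$ form a Zariski-dense subset. If $K$ is not a torus knot, these representations can also be required to be faithful.*

Thus the theorem of Friedl and Heusener holds for **every** large $n$, with **Zariski-dense** in place of irreducible representations. For non-torus knots the high-dimensional components contain **discrete faithful** representations.

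The exponent 2 is optimal, since $\dim X_n(G)\le kn^2$ if $G$ has $k$ generators. A threshold $n_0$ is needed, since the figure-eight knot has no high-dimensional component for $n=3$ [HMP]. A torus knot group has infinite centre, so by Schur's lemma it has no faithful irreducible representation into $\mathrm{SL}_n(\mathbb C)$.

Theorem A follows from a more general result.

**Theorem B.** *Let $G$ be one of the following:*

- *(a) a non-elementary hyperbolic group that acts properly and cocompactly on a CAT(0) cube complex and has no non-trivial finite normal subgroup;*
- *(b) the fundamental group of an orientable finite-volume hyperbolic 3-manifold;*
- *(c) the fundamental group of a compact orientable irreducible 3-manifold $M$ with empty or toroidal boundary and non-trivial JSJ decomposition, where $\partial M\neq\emptyset$ or some JSJ piece is hyperbolic.*

*Then there is $\kappa>0$ such that, for all large $n$, $X_n(G)$ contains an irreducible closed subvariety of dimension at least $\kappa n^2$ in which the characters of faithful Zariski-dense representations $G\to\mathrm{SL}_n(\mathbb Z)$ form a Zariski-dense subset.*

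No passage to a finite-index subgroup is needed.

**Method.** We map $G$ to a finite extension of a right-angled Artin group by recording wall crossings, following Haglund and Wise [HW]. We represent that group by a block version of the Tits–Vinberg construction [Vi], which may be viewed as simultaneous bending [JM]. Factoring out a fixed subspace lets us reach every dimension. Induced representations, as in [FH], are the base points for our deformations.

## 2. Wall systems and their representations

For a simplicial graph $\Gamma$, let $\mathrm{Art}(\Gamma)$ be its right-angled Artin group, in which adjacent vertices commute. Call distinct non-adjacent vertices *opposite*.

Let $G$ be finitely generated. Suppose a finite quotient $Q=G/N$ acts on a finite graph $\Gamma$ with vertex set $S$, where $|S|\ge2$. Suppose also that $c\colon G\to\mathrm{Art}(\Gamma)$ is a crossed homomorphism:
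$$c(gh)=c(g)\cdot g(c(h)).$$
Then $c|_N$ is a homomorphism. For $\gamma\in N$ let $\theta_s(\gamma)$ be the exponent sum of $s$ in $c(\gamma)$. The conjugation action of $Q$ on $\mathrm{Hom}(N,\mathbb Z)$ satisfies $q\theta_s=\theta_{qs}$.

Let $\Delta$ be the graph on $S$ in which $s,t$ are joined when they are opposite in $\Gamma$ and $\theta_s,\theta_t$ are linearly independent. We call these data a *wall system* if:

- **(W1)** $c|_N$ is injective;
- **(W2)** $\Delta$ is connected;
- **(W3)** no $q\ne1$ acts as $+1$ or as $-1$ on the span of the $\theta_s$.

**Theorem C.** *The conclusion of Theorem B holds for every finitely generated group with a wall system.*

We prove this in Sections 2–5 and construct wall systems in Section 6.

We may assume that **$Q$ acts freely on $S$**. To arrange this, replace each vertex $s$ by a clique $\{s\}\times Q$, join cliques over adjacent vertices completely, and let $Q$ act diagonally. Compose $c$ with the equivariant injection $s\mapsto\prod_q(s,q)$. Since $\theta_{(s,q)}=\theta_s$, conditions (W1)–(W3) persist.

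### The family of representations

Write $n=m|S|-r$ with $m$ even and $0\le r<2|S|$. We assume $n$ is large, so $r<m$. Put
$$V=\mathbb C^S\otimes\mathbb C^m=\bigoplus_{s\in S}V_s,\qquad R=(1,\dots,1)\otimes\mathbb C^r,\qquad W=V/R,$$
where $\mathbb C^r\subset\mathbb C^m$ is spanned by the first $r$ basis vectors. Then $\dim W=n$. The group $Q$ permutes the summands $V_s$, fixes $R$ pointwise, and acts with determinant 1 because $m$ is even. Let $E_s$ be the coordinate projection onto $V_s$.

A linear map between $S$-graded spaces is *admissible* if its $(s,t)$ block vanishes whenever $s,t$ are adjacent in $\Gamma$. Let $\mathcal P$ be the set of pairs $(u,B)$ such that:

- $u=(u_s)_{s\in S}$, with $u_s\in\mathrm{SL}_m(\mathbb C)$ and $u_{qs}=u_s$;
- $B\in\mathrm{End}(V)$ is admissible and $Q$-equivariant, with $B_{ss}=1$ for all $s$ and $BR=0$.

The possible $B$ form an affine space defined over $\mathbb Q$. It has an integer point: choose equivariantly a $\Delta$-neighbour $s^+$ of each $s$, put $B_{ss^+}=-1$, and let the other off-diagonal blocks vanish. Hence its integer points are Zariski dense, and $\mathcal P$ is a non-empty irreducible variety.

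For $(u,B)\in\mathcal P$, the operator $E_sB$ is a projection onto $V_s$. Regarding $u_s$ as acting on $V_s$, define
$$\sigma_s=1+(u_s-1)E_sB,\qquad\text{so that}\qquad \sigma_s^k=1+(u_s^k-1)E_sB\quad(k\in\mathbb Z).$$
Each $\sigma_s$ has determinant 1 and fixes $R$ pointwise, and $q\sigma_sq^{-1}=\sigma_{qs}$. If $s,t$ are adjacent, then $E_sBE_t=E_tBE_s=0$, so $\sigma_s$ and $\sigma_t$ commute.

We obtain a representation $\sigma$ of $\mathrm{Art}(\Gamma)$ on $W$, and a representation
$$\rho_{u,B}\colon G\to\mathrm{SL}(W),\qquad \rho_{u,B}(g)=\sigma(c(g))\,\bar g,$$
where $\bar g$ is the image of $g$ in $Q$. We identify $W$ with $\mathbb C^n$ using a basis of the image of $\mathbb Z^S\otimes\mathbb Z^m$. Integer points of $\mathcal P$ then give representations into $\mathrm{SL}_n(\mathbb Z)$.

### An induced summand

Write $m=\ell|Q|+m'$ with $2|S|\le m'<2|S|+|Q|$. Let $V'=\mathbb C^S\otimes\mathbb C^{m'}$, using the first $m'$ coordinates, and let $W'=V'/R$. We take $n$ so large that
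$$\ell>\dim V'=|S|m'.$$

Let $U=\bigoplus_sU_s$ with $U_s=\mathbb C^\ell$. Let $\widetilde U=\bigoplus_{q\in Q}qU$ be the induced space, graded by putting $q(U_s)$ in degree $qs$. Since $Q$ acts freely on $S$, we may identify
$$V=\widetilde U\oplus V'\tag{1}$$
as graded $Q$-spaces. An endomorphism $A$ of $U$ induces an equivariant endomorphism $\widetilde A=\bigoplus_q qAq^{-1}$ of $\widetilde U$.

## 3. Faithful integer points

**Proposition 1.** *The integer points $(u,B)$ for which $\rho_{u,B}$ is faithful are Zariski dense in $\mathcal P$.*

*Proof.* Give $\mathbb C^m$ the maximum norm, and let $\alpha$ be its last coordinate.

Consider the matrices $h\in\mathrm{SL}_m(\mathbb Z)$ with distinct positive eigenvalues for which $\alpha,\alpha h,\dots,\alpha h^{m-1}$ are independent. These are Zariski dense in $\mathrm{SL}_m(\mathbb C)$. Indeed, the map $(x,y)\mapsto xx^{\mathsf T}yy^{\mathsf T}$ sends the dense set $\mathrm{SL}_m(\mathbb Z)^2$ to matrices with positive eigenvalues. It is dominant, because it sends $(pd,(p^{-1})^{\mathsf T})$ to $pd^2p^{-1}$ for diagonal $d$. The remaining conditions are open and non-empty.

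Fix an integer point $(u,B)$ with every $u_s$ of this kind. Define $v_s\in\mathbb Q^m$ by $\alpha(u_s^kv_s)=\operatorname{tr}u_s^k$ for $0\le k<m$. By Cayley–Hamilton this identity holds for all $k\in\mathbb Z$. There is $\eta>0$ with
$$\alpha\big((u_s^k-1)v_s\big)=\operatorname{tr}u_s^k-m\ \ge\ \eta\|u_s^k\|\qquad(s\in S,\ k\ne0).\tag{2}$$
This holds because the middle term is positive by the AM–GM inequality, and is comparable to the largest eigenvalue of $u_s^k$ as $|k|\to\infty$.

Define $B^\tau$ by adding the rank-one map $\tau v_s\alpha$ to $B_{st}$ for every ordered pair of opposite vertices. Since $\alpha$ vanishes on $\mathbb C^r$, we have $(u,B^\tau)\in\mathcal P$. This point is integral for arbitrarily large $\tau$. We claim that the corresponding $\sigma$ is faithful on $W$ for all large real $\tau$.

For a real vector $z=(z_t)\in V$, define its *heights* $h_t=\alpha(z_t)$. They depend only on $z$ modulo $R$. Put $\mu=1+4\max_s\|v_s\|/\eta$, and call $z$ *positive* if $h_t>0$ and $\|z_t\|\le\mu h_t$ for all $t$.

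Suppose $z$ is positive and
$$h_s\le H:=\sum_{t\text{ opposite to }s}h_t.\tag{3}$$
For $k\neq0$, the operator $\sigma_s^k$ changes only $z_s$, replacing it by
$$z_s'=u_s^kz_s+(u_s^k-1)\sum_{t\text{ opposite to }s}B^\tau_{st}z_t=\tau H(u_s^k-1)v_s+w.$$
Here $\|w\|\le\mu_1\|u_s^k\|H$, with $\mu_1$ depending only on $\mu$ and $B$; we have used $\|u_s^k\|\ge1$. By (2),
$$\alpha(z'_s)\ge(\tau\eta-\mu_1)\|u_s^k\|H,\qquad \|z_s'\|\le(2\tau\|v_s\|+\mu_1)\|u_s^k\|H.$$
So for large $\tau$, independently of $s,k,z$, the new vector is positive and its $s$-height exceeds $H$.

Write a non-trivial element of $\mathrm{Art}(\Gamma)$ as a product of as few syllables $s^k$ as possible. Between two syllables with the same letter there is then one with an opposite letter. Apply the syllables successively to the vector with all $z_t=(0,\dots,0,1)$.

By induction, (3) holds at every step and heights never decrease. If $s$ has not yet been used, then $h_s=1\le H$. Otherwise, some opposite $t$ has been used since the last use of $s$, and this made $h_t>h_s$.

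Each step strictly increases a height, so the element acts non-trivially on $W$. This proves the claim.

By (W1), the kernel of $\rho_{u,B^\tau}$ meets $N$ trivially. It therefore centralizes $N$, so it lies in $N$ by (W3), and is trivial.

Thus the line $\tau\mapsto(u,B^\tau)$ contains infinitely many faithful integer points, and their closure contains $(u,B)$. The points $(u,B)$ considered are dense in $\mathcal P$. ∎

## 4. Zariski density

**Proposition 2.** *For $(u,B)$ in a non-empty Zariski-open subset of $\mathcal P$, the action of $\rho_{u,B}(G)$ on $\mathfrak{sl}(W)$ by conjugation is irreducible.*

We reduce this to a statement about first derivatives. Put $\mathfrak a=H_1(N;\mathbb C)$. A *module* will mean a finite-dimensional vector space with a linear map $x\mapsto X_x$ from $\mathfrak a$ to its endomorphisms. Its *Lie algebra* is the one generated by the $X_x$. The dual module has operators $-X_x^{\mathsf T}$.

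On an $S$-graded space, let $D_x$ act in degree $s$ by the scalar $\theta_s(x)$. An endomorphism $A$ of that space defines a module by
$$X_x=D_xA.$$

Let $\mathcal L$ be the vector space of admissible equivariant $A\in\mathrm{End}(V)$ with $AR=0$ and $\operatorname{tr}A_{ss}=0$ for all $s$. Each $A\in\mathcal L$ makes $W$ a module.

**Proposition 3.** *There is $A\in\mathcal L$, with all $A_{ss}$ invertible, for which the Lie algebra of $W$ contains $\mathfrak{sl}(W)$.*

*Proof of Proposition 2, assuming Proposition 3.* Put $B_{st}=A_{ss}^{-1}A_{st}$ and $u_s=\exp(\varepsilon A_{ss})$. This is a point of $\mathcal P$, and
$$\rho_{u,B}(\gamma)=1+\varepsilon D_\gamma A+O(\varepsilon^2)\qquad(\gamma\in N).\tag{4}$$
As $\varepsilon\to0$, the operators $\varepsilon^{-1}(\operatorname{Ad}\rho_{u,B}(\gamma)-1)$ converge to $\operatorname{ad}X_\gamma$. For $\gamma$ ranging over a finite generating set of $N$, the limits act irreducibly on $\mathfrak{sl}(W)$. Irreducibility is Zariski open, so the proposition follows. ∎

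The proof of Proposition 3 uses two elementary lemmas.

**Lemma 4.** *Let $(M,X)$ be a direct sum of pairwise non-isomorphic simple modules $M_i$, and let $Y\colon\mathfrak a\to\mathrm{End}(M)$ be linear. Call the block $Y^{ji}$ from $M_i$ to $M_j$ a coboundary if some $f\colon M_i\to M_j$ satisfies $Y_x^{ji}=fX_x-X_xf$ for all $x$. Draw an arrow $i\to j$ when it is not a coboundary. If the resulting directed graph is strongly connected, then $(M,X+\varepsilon Y)$ is simple for all small $\varepsilon\ne0$.*

*Proof.* Otherwise there are proper non-zero submodules for a sequence $\varepsilon\to0$. After passing to a subsequence, they converge to a submodule $M_{\mathrm I}$ of $(M,X)$, which is a sum of some of the $M_i$. Let $M_{\mathrm{II}}$ be the sum of the others.

Our submodules are graphs of maps $f_\varepsilon\colon M_{\mathrm I}\to M_{\mathrm{II}}$ tending to zero. Their invariance gives
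$$\varepsilon^{-1}(f_\varepsilon X_x-X_xf_\varepsilon)\longrightarrow Y_x^{\mathrm{II},\mathrm I}.$$
Coboundaries form a closed linear subspace. So no arrow leaves $M_{\mathrm I}$, a contradiction. ∎

Say that a module $M$ has a *full block* if its Lie algebra $\mathfrak g$ contains $\mathfrak{sl}(M_1)\oplus0$ for some vector space decomposition $M=M_1\oplus M_2$ with $\dim M_1\ge3$.

**Lemma 5.** *Having a full block is preserved by small perturbations. If a simple module $M$ has a full block, then $\mathfrak g\supset\mathfrak{sl}(M)$.*

*Proof.* Choose a Lie polynomial in the $X_x$ whose value is $Z=\operatorname{diag}(\lambda_i)\oplus0$, with the $\lambda_i$ generic subject to $\sum\lambda_i=0$. Each $\lambda_i$ is a simple eigenvalue of $Z$. Each $\lambda_i-\lambda_j$ with $i\ne j$ is a simple eigenvalue of $\operatorname{ad}Z$, with eigenvector the matrix unit $E_{ij}$.

These eigenvalues remain simple after a small perturbation, and the left and right eigenvectors of $Z$ define perturbed matrix units. A Lie polynomial with original value $E_{ij}$ has a non-zero component along the perturbed $E_{ij}$. Since $\mathfrak g$ is invariant under $\operatorname{ad}Z$, it contains that matrix unit. These units generate a full block.

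For the second claim, decompose $\mathfrak g$ under $\mathfrak{sl}(M_1)$. The adjoint, standard, dual and trivial representations are pairwise non-isomorphic. Hence
$$\mathfrak g=\mathfrak{sl}(M_1)\oplus\mathrm{Hom}(M_1,E)\oplus\mathrm{Hom}(M_2/F,M_1)\oplus\mathfrak g_0,$$
where $E,F\subset M_2$ and $\mathfrak g_0\subset\mathbb C\oplus\mathfrak{gl}(M_2)$ preserves $E$ and $F$. Both $M_1\oplus E$ and $F$ are submodules, so $E=M_2$ and $F=0$. The off-diagonal blocks generate $\mathfrak{sl}(M)$. ∎

*Proof of Proposition 3.* By (W2) every $\theta_s$ is non-zero. Fix $x_0\in\mathfrak a$ with $\theta_s(x_0)\ne0$ for all $s$. We use the decomposition (1).

**Step 1: the module $U$.** Let $(e_i)$ be the standard basis of $U$, with $e_i$ in degree $s_i$. Choose $a=\operatorname{diag}(a_i)$, traceless on each $U_s$, such that:

- all $a_i$ are non-zero, and $a_i/a_j\notin\mathbb Q$ for $i\ne j$;
- with $\lambda_i=a_i\theta_{s_i}(x_0)$, the differences $\lambda_i-\lambda_j$ for $i\ne j$ are distinct.

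This is possible because $\ell\ge3$, so none of the countably many excluded linear relations follows from the trace conditions.

The module defined by $a$ is the sum of the distinct one-dimensional modules $a_i\theta_{s_i}$. Let $C_{ji}=1$ if $s_i,s_j$ are joined in $\Delta$, and $C_{ji}=0$ otherwise. For joined $s_i,s_j$, the $(j,i)$ entry of $D_xC$ is $\theta_{s_j}(x)$. This is not a multiple of $a_i\theta_{s_i}-a_j\theta_{s_j}$, so it is not a coboundary. By (W2) and Lemma 4,
$$A_1=a+\varepsilon C$$
makes $U$ simple for small $\varepsilon\ne0$. It is admissible and invertible, with traceless diagonal blocks.

The eigenvalues of $X_{x_0}$ still have distinct differences. In its eigenbasis, the Lie algebra of $U$ is therefore spanned by diagonal matrices and some matrix units $E_{ij}$. Simplicity makes the directed graph of these units strongly connected, so taking brackets gives all of them. Thus the Lie algebra of $U$ is $\mathfrak{sl}(U)$.

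**Step 2: the module $\widetilde U$.** Under $\widetilde A_1$, the summand $qU$ is the twist of $U$ by the action of $q$ on $\mathfrak a$. Its Lie algebra is therefore $\mathfrak{sl}(qU)$. For small $\varepsilon$,
$$qU\not\cong U\quad\text{and}\quad qU\not\cong U^*\qquad(q\ne1).\tag{5}$$
To see this, first take $\varepsilon=0$. Suppose the multisets $\{a_i\theta_{qs_i}\}$ and $\{\pm a_i\theta_{s_i}\}$ agree, for one fixed sign. The $\theta_s$ are integral and non-zero, and the ratios $a_i/a_j$ are not rational. Hence $\theta_{qs}=\pm\theta_s$ for all $s$, contrary to (W3). So the characteristic polynomials of some $X_x$ differ, and this persists for small $\varepsilon$.

Fix an edge $st$ of $\Delta$ and $q\ne1$. We claim that for small $\varepsilon$ there is $C_q\in\mathrm{Hom}(U_s,(qU)_t)$ such that $x\mapsto D_xC_q$ is not a coboundary.

Let $P\subset\mathrm{Hom}(U,qU)$ be the sum of the blocks indexed by pairs of vertices with proportional $\theta$'s. Let $\mathrm{pr}$ be the coordinate projection onto $P$. Suppose
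$$D_xC_q=fD_xA_1-D_x\widetilde A_1f\quad\text{for all }x.$$
Then $f'=(C_q+\widetilde A_1f)A_1^{-1}$ satisfies $D_xf'=fD_x$ for all $x$, which forces $f\in P$. Moreover,
$$C_q=\partial f:=D_{x_0}^{-1}fD_{x_0}A_1-\widetilde A_1f.$$
Since $\mathrm{pr}(C_q)=0$, failure of the claim would give $\dim\ker(\mathrm{pr}\circ\partial|_P)\ge\ell^2$.

At $\varepsilon=0$, the map $\partial$ preserves $P$, and its kernel consists of maps intertwining $X_{x_0}$. As $X_{x_0}$ has simple spectrum on $U$, this kernel has dimension at most $|S|\ell<\ell^2$. The bound persists for small $\varepsilon$, which proves the claim.

Extend $\sum_{q\ne1}C_q$ equivariantly to $\widetilde U$ and use it to perturb $\widetilde A_1$. By (5) and translation by $Q$, Lemma 4 applies, with an arrow between each ordered pair of distinct summands. We conclude:

> Arbitrarily near $\widetilde a$ there are admissible equivariant endomorphisms $A_2$, with traceless diagonal blocks, that make $\widetilde U$ simple.

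**Step 3: $W$ is simple for generic $A\in\mathcal L$.** Let $L$ be the Laplacian of $\Delta$, with each row scaled to have diagonal entry 1. Its kernel is the line of constant vectors. Let $a'$ be an invertible traceless $m'\times m'$ matrix, and put
$$A'=(1\otimes a')\big((L\otimes1_{\mathbb C^r})\oplus1\big)\in\mathrm{End}(V').$$
This map is admissible and equivariant, its diagonal blocks equal $a'$, and its kernel is $R$.

Let $e_{t,k}$ denote the standard basis vectors of $V'$. For each $(t,k)$ choose:

- a $\Delta$-neighbour $s$ of $t$;
- a basis vector $e_i\in U_s$, different for different pairs $(t,k)$, which is possible since $\ell>\dim V'$;
- an element $x\in\mathfrak a$ with $\theta_s(x)=0$ and $\theta_t(x)=1$.

We construct two points of $\mathcal L$.

*First point.* Let $C\colon\widetilde U\to V'$ be the equivariant map that sends each chosen $e_i$ to $e_{t,k}$ and kills the other basis vectors of $U$. Consider
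$$A=\begin{pmatrix}\widetilde a&0\\ C&0\end{pmatrix}\in\mathcal L.$$
We have $X_xe_i=e_{t,k}$, and $D_{x_0}\widetilde a$ is invertible. So the images of the module operators span $W$. This remains true when $\widetilde a$ is replaced by a nearby $A_2$ from Step 2.

After this replacement, a submodule not contained in $W'$ surjects onto the simple quotient $\widetilde U$. The operators kill $W'$, so this submodule contains all their images and equals $W$. Thus *every proper submodule has dimension at most $\dim W'$*.

*Second point.* Let $C\colon V'\to\widetilde U$ be the equivariant map whose $U$-component has row $C_i=e_{t,k}^*-e_{s,k}^*$ for each chosen $i$, and other rows zero. It is admissible and kills $R$. For small $\delta\ne0$ consider
$$A=\begin{pmatrix}\widetilde a&C\\0&\delta A'\end{pmatrix}\in\mathcal L.$$
The spectra of $X_{x_0}$ on the submodule $\widetilde U$ and on the quotient $W'$ are disjoint. Let $J\subset W^*$ be the sum of the generalized left eigenspaces for the eigenvalues on $\widetilde U$. It is a complement of $W'^*$, and it contains the left eigenvectors
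$$w_i=e_i^*+\theta_s(x_0)\,C_i\,(\lambda_i-\delta D_{x_0}A')^{-1}.$$
For the chosen $x$,
$$w_iX_x=\frac{\delta}{a_i}\big(e_{t,k}^*A'+O(\delta)\big)\in W'^*.$$
The rows of $A'$ span $W'^*$, so $J$ generates $W^*$ for small $\delta$. Fix such a $\delta$. By continuity of spectral subspaces, $J$ still generates $W^*$ when $\widetilde a$ is replaced by a nearby $A_2$.

After this replacement, a submodule of $W^*$ not contained in $W'^*$ surjects onto $\widetilde U^*$. It therefore contains $J$ and equals $W^*$. Thus *every non-zero submodule of $W$ contains $\widetilde U$*, and so has dimension greater than $\dim W'$.

Having a submodule of a given dimension is a Zariski-closed condition on $\mathcal L$. Each dimension strictly between $0$ and $n$ is excluded at one of our two points. Hence $W$ is simple on a non-empty Zariski-open subset of $\mathcal L$.

**Step 4: a full block.** Let $\mathfrak g$ be the Lie algebra of $W$ at $\widetilde A_1\oplus A'\in\mathcal L$. Consider the kernels of its actions on $W'$ and on the $qU$ with $q\ne1$. Each kernel projects to an ideal of $\mathfrak{sl}(U)$.

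Each of these ideals is non-zero. For $W'$ this holds because $\dim W'<\dim U$. For $qU$, a zero ideal would give an isomorphism $\mathfrak{sl}(qU)\to\mathfrak{sl}(U)$ matching the generators. Then $qU$ would be isomorphic to $U$ or $U^*$, contrary to (5).

So all these kernels surject onto $\mathfrak{sl}(U)$. As $\mathfrak{sl}(U)$ is perfect, so does their iterated bracket, which lies in their intersection. Hence $\mathfrak g\supset\mathfrak{sl}(U)\oplus0$.

By Lemma 5, $W$ has a full block on a non-empty Euclidean-open subset of $\mathcal L$. This subset meets the Zariski-open set where $W$ is simple and all $A_{ss}$ are invertible; the last condition is non-empty because it holds at $\widetilde a\oplus A'$. The second part of Lemma 5 finishes the proof. ∎

## 5. Dimension, and the proof of Theorem C

Let $Z_n$ be the closure of the image of $\mathcal P$ in $X_n(G)$. It is irreducible.

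**Proposition 6.** $\dim Z_n\ge\ell^2$.

*Proof.* Fix an edge $st$ of $\Delta$. There are $\gamma,\gamma'\in N$ and $d>0$ such that $(\theta_s,\theta_t)$ takes the values $(d,0)$ on $\gamma$ and $(0,d)$ on $\gamma'$. Let $a=\operatorname{diag}(a_1,\dots,a_\ell)$ be traceless with distinct non-zero entries.

Define parameters on $U$ as follows. Put $u_s=u_t=\exp(\varepsilon a)$, with the identity at the other vertices. Let $B$ have identity diagonal blocks, a variable block $B_{st}=b\in M_\ell(\mathbb C)$, the all-ones matrix as $B_{ts}$, and no other non-zero blocks.

Induce these parameters to $\widetilde U$. On $V'$ take $u=1$ and the integer matrix $B$ described in Section 2. By (1), this gives a family $\rho_b$ of representations with parameters in $\mathcal P$. The restriction $\rho_b|_N$ has a direct summand $\tau_b$ on $U$.

As in (4),
$$\lim_{\varepsilon\to0}(d\varepsilon)^{-i-j}\operatorname{tr}\big((\tau_b(\gamma)-1)^i(\tau_b(\gamma')-1)^j\big)=\operatorname{tr}(a^iB_{st}a^jB_{ts})=\sum_{k,l}a_k^ia_l^jb_{kl}.$$
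For $1\le i,j\le\ell$, the right sides form an invertible linear function of $b$, by the Vandermonde determinant. The expressions under the limit are holomorphic in $(\varepsilon,b)$. So for a fixed small $\varepsilon\ne0$, the character of $\tau_b$ is an injective function of $b$ on some non-empty Euclidean-open set.

The character of $\rho_b$ determines the composition factors of $\rho_b|_N$. It therefore leaves finitely many possibilities for the character of $\tau_b$. Thus $b\mapsto\chi_{\rho_b}$ is finite-to-one on that open set, and $\dim Z_n\ge\ell^2$. ∎

*Proof of Theorem C.* We have $\ell=n/(|S||Q|)+O(1)$, so $\dim Z_n\ge\kappa n^2$ for some $\kappa>0$ and all large $n$.

By Propositions 1 and 2, there is a Zariski-dense set of integer points of $\mathcal P$ at which $\rho_{u,B}$ is faithful and acts irreducibly on $\mathfrak{sl}(W)$. At such a point the image is infinite. The Lie algebra of its Zariski closure is then a non-zero invariant subspace of $\mathfrak{sl}(W)$, so it equals $\mathfrak{sl}(W)$. These representations are therefore Zariski dense, and their characters are dense in $Z_n$. ∎

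## 6. Construction of wall systems

Let $G$ be as in Theorem B. It is finitely presented. Bars now denote closures in the profinite completion $\widehat G$, and *separable* means closed in the profinite topology.

### 6.1 Results used

**(F1)** A finite-index normal subgroup $N_0$ of $G$ embeds in a finitely generated right-angled Artin group. In cases (a) and (b), the embedding can be induced by a local isometry from a compact cube complex to the Salvetti complex [HW, Ag, Wi]. For case (c) see [PW1, PW2].

**(F2)** $G$ is acylindrically hyperbolic; for 3-manifolds see [MO]. Consequently the torsion-free group $N_0$ has no non-trivial solvable normal subgroup. Also, $G$ has an element of infinite order all of whose non-trivial powers have virtually cyclic centralizers [Os].

**(F3)** In case (a), products of two quasiconvex subgroups are separable [HW, Ag, M1]. In case (b), products of two finitely generated subgroups are separable [MM]. In case (c), abelian subgroups are separable [Ha]. In particular, cyclic subgroups are always separable.

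**(F4)** All finite-index subgroups of $G$ are conjugacy separable [MZ, HWZ]. Hence $C_{\widehat G}(g)=\overline{C_G(g)}$ for every $g\in G$ [M2].

**Lemma 7.** *$\widehat G$ has no non-trivial finite normal subgroup.*

*Proof.* Such a subgroup $F$ is centralized by a non-trivial power $\gamma$ of the element in (F2). By (F3), $\overline{\langle\gamma\rangle}\cong\widehat{\mathbb Z}$. By (F4), each element of $F$ has the form $h\gamma^z$ with $h\in C_G(\gamma)$ and $z\in\widehat{\mathbb Z}$.

This element has finite order, and a power of $h$ lies in $\langle\gamma\rangle$. So $kz\in\mathbb Z$ for some $k>0$. As $\widehat{\mathbb Z}/\mathbb Z$ is torsion-free, $z\in\mathbb Z$. Thus $F$ is a finite normal subgroup of $G$, and is trivial. ∎

### 6.2 Walls

Let $\Lambda$ be the direct product of $[G:N_0]$ copies of the Artin group in (F1). The standard wreath product embedding gives $G\hookrightarrow\Lambda\rtimes(G/N_0)$, with $N_0\le\Lambda$. So $G$ acts on the universal cover $\mathcal X$ of the Salvetti complex of $\Lambda$. It preserves edge orientations and permutes the generator labels, and $N_0$ preserves each label.

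The hyperplanes with a given label are the edges of a tree on which $N_0$ acts. Their stabilizers in $\Lambda$ are retracts of a residually finite group. Hence their stabilizers in $N_0$ are separable.

Discard the labels for which $N_0$ preserves a vertex or a line of the tree. For each remaining label, keep the minimal $N_0$-invariant subtree.

In case (c), also keep the JSJ tree $T_0$, oriented $G$-invariantly, and replace $\mathcal X$ by $\mathcal X\times T_0$. No JSJ piece is a thickened torus, so $T_0$ has no leaves. The cocompact action of $N_0$ on it is therefore minimal. A hyperbolic piece, or a piece meeting $\partial M$, gives a vertex of infinite valence. The edge stabilizers of $T_0$ are isomorphic to $\mathbb Z^2$, and are separable by (F3).

We now have a finite collection $\mathcal T$ of trees, permuted by $G$, none of which is a point or a line. The group $N_0$ acts on each minimally, with finite quotient and separable edge stabilizers. Call their edges *walls*, and write $H_e$ for the stabilizer in $G$ of a wall $e$.

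Fix a base vertex $o$ lying over $1\in\Lambda$. For $g\in G$, read off with signs the walls crossed by an edge path from $o$ to $go$. Since $\mathcal X$ is simply connected, this defines a crossed homomorphism $G\to\mathrm{Art}(\mathcal W_\infty)$, where $\mathcal W_\infty$ is the crossing graph of the walls. Equivalently, it defines a section $G\to\mathrm{Art}(\mathcal W_\infty)\rtimes G$.

The target is the direct limit of the groups $\mathrm{Art}(\mathcal W)\rtimes G$, over the $G$-invariant spanning subgraphs $\mathcal W$ with finitely many orbits of edges. As $G$ is finitely presented, the section lifts to one of these groups. Fix this $\mathcal W$ and the resulting crossed homomorphism $c\colon G\to\mathrm{Art}(\mathcal W)$.

Send each wall to its label, and the walls of $T_0$ to 1. Composing with $c$ gives a homomorphism $\varphi\colon N_0\to\Lambda$.

**Lemma 8.** *The map $\varphi$ is injective. Every non-trivial element of $N_0$ acts hyperbolically on some tree in $\mathcal T$.*

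*Proof.* Write $\gamma\in N_0$ as $pwp^{-1}$, with $w$ cyclically reduced in $\Lambda$. The path through $p$ labelled $\cdots www\cdots$ is a $\gamma$-invariant combinatorial geodesic. So $\gamma$ is hyperbolic on the tree of a label exactly when that label occurs in $w$. In that case the path projects onto the axis, which lies in the minimal subtree. It follows that $\varphi(\gamma)$ is conjugate to the word obtained from $w$ by deleting the discarded labels.

The second derived subgroup $N_0''$ fixes a vertex in every discarded tree. For $\gamma\in N_0''$ nothing is deleted, so $\ker\varphi\cap N_0''=1$. Thus $\ker\varphi$ is solvable, and is trivial by (F2).

For $\gamma\ne1$, the word $w$ must therefore contain a kept label. This gives the second claim. ∎

From now on $N$ denotes a finite-index normal subgroup of $G$ contained in $N_0$. "For small $N$" means for all such $N$ inside some fixed finite-index subgroup.

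Walls in the same tree are never adjacent in $\mathcal W$, so the quotient $\Gamma_N=\mathcal W/N$ has no loops. We regard it as a finite simplicial graph. It carries an action of $G/N$ and a crossed homomorphism $G\to\mathrm{Art}(\Gamma_N)$. Define $\theta_s$ and $\Delta_N$ as in Section 2.

The vertices of $\Gamma_N$ are the edges of the finite graphs $T/N$, for $T\in\mathcal T$. There is a natural surjection
$$\psi\colon N\to\pi_1(T/N),$$
which kills every element fixing a vertex of $T$. For an edge $s$ of $T/N$, the class $\theta_s$ is the pullback under $\psi$ of the class counting signed traversals of $s$.

If $N\le N_1$ and $s$ is a vertex of $\Gamma_{N_1}$, then
$$\theta_s|_N=\sum_{s'\text{ over }s}\theta_{s'},\tag{6}$$
and the $s'$ form one $N_1$-orbit. Averaging a linear relation over $N_1/N$ shows that lifts of two vertices with independent classes again have independent classes.

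**Lemma 9.** *For small $N$ and each $T\in\mathcal T$, the graph $T/N$ has no separating edge and has first Betti number at least 2. An automorphism of $T/N$ acting trivially on its first cohomology is the identity.*

*Proof.* By separability, any finite set of edges of $T$ injects into $T/N$ for small $N$.

Collapse all edges of $T$ outside one $N_0$-orbit. The resulting tree $T'$ is minimal, so it has no leaves. It has finitely many orbits of vertices, so $T'/N$ has no leaves for small $N$. The group $N_0$ is transitive on the edges of $T'/N$. If one edge separated, all would, and $T'/N$ would be a finite tree, which has a leaf. Hence $T/N$ has no separating edge.

Since $T$ is not a line, $T/N$ has a vertex of valence at least 3 for small $N$. It has no leaves, so $\chi(T/N)<0$.

For the last claim, subdivide the edges. By the Lefschetz formula, the fixed subgraph has Euler characteristic $\chi(T/N)<0$, and in particular is non-empty. Every proper non-empty subgraph of a finite connected graph without leaves has strictly larger Euler characteristic. So the fixed subgraph is everything. ∎

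We need one further observation in cases (a) and (b). Let $\partial$ be the Gromov boundary of $G$ or the sphere at infinity, respectively. The group $G$ acts on $\partial$ as a convergence group, and the pairs of fixed points of loxodromic elements are dense in $\partial\times\partial$.

By (F1), in each factor of $\mathcal X$ the group $N_0$ acts properly and cocompactly on a convex subcomplex. The hyperplanes of one label that meet this subcomplex form an invariant subtree, so they include all walls with that label. The stabilizer in $N_0$ of such a wall acts cocompactly on a hyperplane of the subcomplex.

Thus $H_e$ is finitely generated and undistorted. It is therefore quasiconvex in case (a), and geometrically finite in case (b) [Hr]. It has infinite index, since $H_e\cap N\subset\ker\psi$. Consequently,
$$\text{in cases (a) and (b), the limit set of each }H_e\text{ is a proper subset of }\partial.\tag{7}$$

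### 6.3 Connectivity

**Lemma 10.** *$\Delta_N$ is connected for small $N$.*

*Proof.* The edges of one graph $T/N$ are pairwise opposite in $\Gamma_N$. By Lemma 9, their classes are non-zero and not all proportional. So they span a connected subgraph of $\Delta_N$. It remains to join the subgraphs of two distinct trees $T,T'$. In case (c) it suffices to do this for $T=T_0$.

Fix $N_1$ satisfying Lemma 9. Choose walls $e\subset T$ and $f\subset T'$ whose images in $\Gamma_{N_1}$ have independent classes. Put $H=H_e\cap N_1$ and $H'=H_f\cap N_1$. Since $\mathcal W$ has finitely many orbits of edges, the set
$$\Omega=\{g\in N_1: gf\text{ is adjacent to }e\text{ in }\mathcal W\}$$
is a finite union of double cosets $Hg_iH'$. We claim that $\Omega$ is not profinitely dense in $N_1$.

In case (c), the abelian group $H$ has cyclic image in the free group $\pi_1(T'/N_1)$, and $H'$ has trivial image. This free group has rank at least 2. So some surjection $N_1\to\mathbb Z$ kills both $H$ and $H'$. The image of $\Omega$ is finite, which proves the claim.

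In cases (a) and (b), $\Omega$ is separable by (F3), so it suffices to show $\Omega\ne N_1$. Fix $p\in\partial$. The closures of $H'p$ and of $\bigcup_iHg_ip$ are proper subsets of $\partial$. Indeed, each lies in the union of a countable set and a limit set as in (7).

Choose a loxodromic $\gamma\in N_1$ with repelling point outside the first closure and attracting point outside the second. If $\gamma^k=hg_ih'$, then $\gamma^k(h'^{-1}p)=hg_ip$. For large $k$ this contradicts north–south dynamics. The claim follows.

So there is $g\in N_1$ with $Ng\cap\Omega=\emptyset$ for small $N$. The images of $e$ and $gf$ in $\Gamma_N$ are opposite, and their classes are independent by (6). They are therefore joined in $\Delta_N$. ∎

### 6.4 The action on the classes

Let $G_N$ be the subgroup of $G$ acting as $\pm1$ on the span of the $\theta_s$, $s\in\Gamma_N$. Let $G_N^+$ be the subgroup acting as $+1$. Both are normal and contain $N$. By (6), they decrease as $N$ decreases, and the sign of an element is the same at all small levels where it is defined.

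**Lemma 11.** *The group $F=\bigcap_N\overline{G_N}$ is trivial.*

*Proof.* The subgroup $F^+=\bigcap_N\overline{G_N^+}$ has index at most 2 in $F$. By Lemma 7 it suffices to show that $F^+$ is finite.

Let $G_T$ be the stabilizer of a tree $T\in\mathcal T$; it has finite index in $G$. By Lemma 9, $G_N^+\cap G_T$ acts trivially on $T/N$ for small $N$. So it lies in $NH_e$ for every edge $e$ of $T$. Therefore
$$F^+\cap\overline{G_T}\subset\overline{H_e}\qquad\text{for every edge }e\text{ of }T.\tag{8}$$

*Cases (a) and (b).* By (7), a high power of a suitable loxodromic element of $N_0$ moves the limit set of $H_e$ off itself. So $T$ has edges $e,f$ for which $I=H_e\cap H_f$ is finite.

Let $x\in\overline{H_e}\cap\overline{H_f}$. Given $N$, choose $h\in H_e$ with $x\in\overline{(H_e\cap N)}\,h$. By (F3),
$$h\in\overline{(H_e\cap N)}\;\overline{H_f}\cap G=(H_e\cap N)H_f.$$
Since $h\in H_e$, it follows that $h\in NI$, and so $x\in\overline NI$. As $N$ was arbitrary, $x\in I$. By (8), $F^+$ is finite.

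*Case (c).* Applying (8) to $T_0$ gives $F^+\subset\overline H$, where $H\cong\mathbb Z^2$ is an edge stabilizer. By (F3), $\overline H\cong\widehat{\mathbb Z}^2$.

Take $1\ne\gamma\in H\cap N_0$. By Lemma 8 it is hyperbolic on some $T\in\mathcal T$. For small $N$, consecutive edges of its axis have distinct images in $T/N$. Hence $\psi\colon N\to\pi_1(T/N)$ is non-trivial on $\langle\gamma\rangle\cap N$. The image $\psi(H\cap N)$ is infinite cyclic, so $\psi$ restricts to a homomorphism $\chi_1\colon H\cap N\to\mathbb Z$.

A non-abelian free profinite group has no non-trivial closed abelian normal subgroup [RZ, Ch. 8]. So the continuous extension of $\psi$ kills $F^+\cap\overline N$. An infinite cyclic subgroup of a free group has closure $\widehat{\mathbb Z}$ in the completion. Hence the continuous extension of $\chi_1$, with values in $\widehat{\mathbb Z}$, also kills $F^+\cap\overline N$.

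Repeat the argument with a non-trivial element of $\ker\chi_1$, shrinking $N$ if necessary. This gives a second such homomorphism $\chi_2$, independent of $\chi_1$. The extension of $(\chi_1,\chi_2)$ is injective on $\overline{H\cap N}\cong\widehat{\mathbb Z}^2$. So $F^+\cap\overline N=1$, and $F^+$ is finite. ∎

## 7. Proofs of Theorems A and B

*Proof of Theorem B.* Fix $N_1$ such that Lemmas 9 and 10 hold for all $N\le N_1$. By Lemma 11 and compactness, there is $N\le N_1$ with $G_N\le N_1$. Elements of $N_1$ act with sign $+1$ at level $N_1$, so $G_N=G_N^+$.

Since $G_N\le N_0$, the group $G_N$ preserves each tree. By Lemma 9 it acts trivially on each $T/N$, and hence on $\Gamma_N$.

So $Q=G/G_N$ acts on $\Gamma_N$. We check that this action and the crossed homomorphism $G\to\mathrm{Art}(\Gamma_N)$ form a wall system.

- (W1) holds because the composition with the label map is $\varphi|_{G_N}$, which is injective by Lemma 8.
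- (W2) is Lemma 10, since restriction from $G_N$ to the finite-index subgroup $N$ is injective on homomorphisms to $\mathbb Z$.
- (W3) holds by the definition of $G_N$.

Theorem C now applies. ∎

*Proof of Theorem A.* By Thurston's theorem, a non-trivial knot is hyperbolic, a satellite, or a torus knot. The first two cases are cases (b) and (c) of Theorem B.

The group of the $(p,q)$ torus knot surjects onto $\mathbb Z/p*\mathbb Z/q$, which falls under case (a). Pullback along this surjection preserves images of representations and gives an injective regular map of character varieties. The closure of the image of the subvariety from Theorem B has the required properties. ∎

## References

- [ADLM] J. Audibert, S. Douba, G.-S. Lee, L. Marquis, *Zariski-closures of linear reflection groups*, arXiv:2504.01494.
- [Ag] I. Agol, *The virtual Haken conjecture*, Doc. Math. 18 (2013).
- [CL] D. Cooper, D. Long, *Remarks on the A-polynomial of a knot*, J. Knot Theory Ramifications 5 (1996).
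- [CPY] P. Choi, J. Porti, S. Yoon, *Knots with large character varieties*, arXiv:2602.00976.
- [DFWZ] S. Douba, B. Fléchelles, T. Weisman, F. Zhu, *Cubulated hyperbolic groups admit Anosov representations*, arXiv:2309.03695.
- [FH] S. Friedl, M. Heusener, *On high-dimensional representations of knot groups*, Algebr. Geom. Topol. 18 (2018), 313–332.
- [Ha] E. Hamilton, *Abelian subgroup separability of Haken 3-manifolds and closed hyperbolic n-orbifolds*, Proc. London Math. Soc. 83 (2001).
- [HMP] M. Heusener, V. Muñoz, J. Porti, *The SL(3,ℂ)-character variety of the figure eight knot*, Illinois J. Math. 60 (2016).
- [Hr] G. C. Hruska, *Relative hyperbolicity and relative quasiconvexity for countable groups*, Algebr. Geom. Topol. 10 (2010).
- [HW] F. Haglund, D. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).
- [HWZ] E. Hamilton, H. Wilton, P. Zalesskii, *Separability of double cosets and conjugacy classes in 3-manifold groups*, J. London Math. Soc. 87 (2013).
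- [JM] D. Johnson, J. Millson, *Deformation spaces associated to compact hyperbolic manifolds*, in Discrete Groups in Geometry and Analysis, Birkhäuser, 1987.
- [Le] D. H. Lee, *Zariski dense hyperbolic 3-manifold groups in SL(4,ℤ)*, arXiv:2611.09051.
- [M1] A. Minasyan, *Separable subsets of GFERF negatively curved groups*, J. Algebra 304 (2006).
- [M2] A. Minasyan, *Hereditary conjugacy separability of right angled Artin groups and its applications*, Groups Geom. Dyn. 6 (2012).
- [MM] A. Minasyan, L. Mineh, *Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups*, arXiv:2207.03362.
- [MO] A. Minasyan, D. Osin, *Acylindrical hyperbolicity of groups acting on trees*, Math. Ann. 362 (2015).
- [MP] V. Muñoz, J. Porti, *Geometry of the SL(3,ℂ)-character variety of torus knots*, Algebr. Geom. Topol. 16 (2016).
- [MZ] A. Minasyan, P. Zalesskii, *Virtually compact special hyperbolic groups are conjugacy separable*, Comment. Math. Helv. 91 (2016).
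- [Os] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).
- [Po] J. Porti, *Dimension of representation and character varieties for two and three-orbifolds*, arXiv:2009.03124.
- [PW1] P. Przytycki, D. Wise, *Graph manifolds with boundary are virtually special*, J. Topol. 7 (2014).
- [PW2] P. Przytycki, D. Wise, *Mixed 3-manifolds are virtually special*, J. Amer. Math. Soc. 31 (2018).
- [RZ] L. Ribes, P. Zalesskii, *Profinite Groups*, 2nd ed., Springer, 2010.
- [Vi] È. B. Vinberg, *Discrete linear groups generated by reflections*, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971).
- [Wi] D. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Ann. of Math. Studies 209, 2021.
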